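\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
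\newcommand{\bP}{\mathbb{P}}
\newcommand{\Rh}{\widehat{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{Regular local rings that are not unions of smooth subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular morphism, N\'eron--Popescu desingularization, local
uniformization, K\"ahler differentials, stably free module}
\subjclass[2020]{13B40, 13H05, 13C10, 14B25}

\begin{abstract}
Popescu's theorem expresses a geometrically regular algebra over a field as a
filtered colimit of smooth algebras. We show that these cannot in general be
chosen to be subalgebras. Over every field and in every dimension at least
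three, we construct a regular local ring of a rational function field that is
not a filtered union of smooth subalgebras. In characteristic zero the ring is
excellent. The obstruction is a nonfree projective module of differentials.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\to B$ be a regular homomorphism of noetherian rings, that is, a flat
homomorphism with geometrically regular fibers. Popescu's theorem states that
$B$ is a filtered colimit of smooth $A$-algebras \cite{Popescu}; see also
\cite{Spivakovsky,SwanNP}. It is the main tool for carrying statements about
smooth varieties over to regular rings that are not of finite type.

The theorem does not say that the smooth algebras embed in $B$. Its two
classical predecessors do say so. Zariski's local uniformization \cite{Zariski}
shows that a valuation ring containing a field of characteristic zero is a
filtered union of smooth subalgebras. N\'eron's desingularization of extensions
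of discrete valuation rings \cite{Neron}, \cite[\S4]{Artin} proceeds by blowing
up, and so it also produces subalgebras. This leads to the following problem.

\begin{center}
\emph{If $A \to B$ is injective and regular, is $B$ a filtered union of smooth
$A$-subalgebras?}
\end{center}

Spivakovsky posed this problem and studied it in \cite[\S1 and \S10]{Spivakovsky}.
He obtains subalgebras when $A$ is reduced and $B$ has, in a suitable sense,
infinite transcendence degree over $A$, and he shows that some hypothesis is
needed over a general base. To our knowledge, the most basic case has remained
open: $A$ is a field and $B$ is a regular local ring of finite transcendence
degree. When $\Frac B$ is a function field, this case is the analog of local
uniformization in which a regular local ring replaces the valuation ring. We
answer it in the negative.

\begin{theoremA}[Theorem~\ref{thm.main}]
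Let $k$ be a field and $d\ge 3$. There is a $d$-dimensional local ring $B$ that
is geometrically regular over $k$ and has the following properties.
\begin{enumerate}
\item The extension $\Frac B/k$ is purely transcendental of degree at most $d+3$.
\item Neither $B$ nor its henselization is a filtered union of regular finitely
generated $k$-subalgebras. In particular, neither is a filtered union of smooth
ones.
\item If $k$ has characteristic zero, then $B$ is excellent.
\end{enumerate}
If $k$ is $\bQ$, $\bR$, or a finite field, we can take $B$ with residue field $k$.
\end{theoremA}

The examples are explicit. For instance, put $f=x^2+y^2+z^2$ and
$\tau_i=\exp(f^i)$ for $i=1,2,3$. Then
\[
B=\bR(x,\,y,\,z,\;y\tau_3-z\tau_2,\;z\tau_1-x\tau_3)\cap\bR[[x,y,z]]
\]
is an excellent regular local ring of dimension three that is not a filtered
union of smooth $\bR$-subalgebras.

The reason is visible in the proofs of Popescu's theorem. Following Elkik
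\cite{Elkik}, they pass to the total space of a vector bundle in order to
trivialize a conormal bundle, and this introduces new variables. A ring of
finite transcendence degree may have no room for them. We show that the step
cannot be avoided. A smooth subalgebra would supply a basis for a certain module
of differentials, and any projective module can be made to occur there.

\begin{theoremB}[Proposition~\ref{prop.construction}, Theorem~\ref{thm.criterion}]
Let $K$ be a field, $R=K[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$, and $f$ a nonzero
polynomial without constant term. Let $P$ be a finitely generated projective
$R_f$-module. There is a regular local ring $R\subset B_P\subset\Rh$ with
completion $\Rh$ such that
\[
\Omega_{B_P/R}[1/f]\cong P\otimes_{R_f}B_P[1/f].
\]
It is a filtered union of smooth $K$-subalgebras if and only if $P$ is free.
\end{theoremB}

The ring $B_P$ is an intersection ring of the kind developed by Heinzer,
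Rotthaus, and Wiegand \cite{HRW}, and we prove that it is noetherian by their
flatness criterion. What we add is the twist by $P$ and its interpretation as an
obstruction. In geometric terms, the simplest example reads as follows.

\begin{theoremC}[Corollary~\ref{cor.node}]
Let $K$ be $\bQ$, $\bR$, or a finite field, and let $X\subset\mathbb{A}^6_K$ be
the ordinary double point $xs_1+ys_2+zs_3=0$. There is a three-dimensional
regular local ring with fraction field $K(X)$ that dominates the vertex of $X$
but dominates no regular point of any variety mapping birationally to $X$.
\end{theoremC}

In characteristic zero, N\'eron's theorem rules out examples of dimension one.
We do not settle dimension two; see Question~\ref{que.dimtwo}.

\section{On Smooth Subalgebras}

Smooth algebras are of finite type by convention. Thus an algebra is a filtered
union of smooth subalgebras exactly when each of its finite subsets lies in a
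smooth subalgebra. We use the following notation until the end of
Section~\ref{sec.construction}.

\begin{setup}\label{set.basic}
Let $K$ be a field and $x=(x_1,\dots,x_d)$ a list of variables. Put
$R=K[x]_{(x)}$ and $\Rh=K[[x]]$. Fix a nonzero polynomial $f\in(x)K[x]$.
\end{setup}

The point of the next proposition is that a subalgebra that is smooth over $K$
and contains $x$ is automatically smooth over $R$ at the relevant point. Hence
the \emph{relative} differentials obstruct a problem that is posed over the
field. The distinction matters, because the modules we use become free after
adding $\Omega_{R/K}$.

\begin{proposition}\label{prop.obstruction}
Let $R\subset B\subset\Rh$ be a local ring dominated by $\Rh$, with
$r\coloneqq\trdeg_R B<\infty$. Suppose that $\Omega_{B_f/R}$ is projective of
rank $r$ and is generated by the differentials of a finite set $G\subset B$.
Suppose further that one of the following holds.
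\begin{enumerate}
\item[(a)] $B$ dominates a regular local subring $D$ that is essentially of
finite type over $K$ and contains $x$ and $G$.
\item[(b)] $B$ is a filtered union of regular finitely generated
$k$-subalgebras, where $k\subset K$ is a subfield over which $K$ is finitely
generated.
\end{enumerate}
Then $\Omega_{B_f/R}$ is free.
\end{proposition}

\begin{proof}
We first reduce (b) to (a). Choose one of the subalgebras, say $C$, that
contains $x$, $G$, and a finite set of field generators of $K$ over $k$. Let $D$
be the localization of $C$ at the contraction of the maximal ideal of $B$. An
element of $D$ that is a unit in $B$ is a unit in $D$. Hence $K\subset D$, and
$D$ is as in (a).

Assume (a). The ring $D$ contains $R$ and has residue field $K$. Since it is
regular, it is the local ring of a smooth $K$-variety at a rational point. So
$\Omega_{D/K}$ is free of rank $\trdeg_K D$, with closed fiber $\m_D/\m_D^2$.
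The classes of $x_1,\dots,x_d$ in $\m_D/\m_D^2$ are linearly independent, because
their images in the cotangent space of $\Rh$ are. Therefore
$\mathrm{d}x_1,\dots,\mathrm{d}x_d$ is part of a basis of $\Omega_{D/K}$, and
\[
\Omega_{D/R}=\Omega_{D/K}/\langle \mathrm{d}x_1,\dots,\mathrm{d}x_d\rangle
\]
is free of rank $\trdeg_K D-d\le r$. The natural map
\[
\Omega_{D/R}\otimes_D B_f\to\Omega_{B_f/R}
\]
is surjective since $G\subset D$. A surjection from a free module of rank at
most $r$ onto a projective module of rank $r$ is an isomorphism.
\end{proof}

\section{Regular Local Rings Attached to Projective Modules}
\label{sec.construction}

We now realize a given projective module as the module of differentials in
Proposition~\ref{prop.obstruction}. Roughly speaking, we take the vector bundle
that it defines over $\Spec R_f$, choose a transcendental formal section, and
keep those functions on the bundle that have no pole along $f=0$ on the section.

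\subsection{The construction}

Regard $K[x]$ as a $K[t]$-algebra by $t\mapsto f$. It is torsion free, hence
flat. Let $T$ be the localization of $K[x]\otimes_{K[t]}K[[t]]$ at the maximal
ideal generated by $x$. This ring is essentially of finite type over $K[[t]]$,
so it is excellent. Moreover,
\begin{equation}\label{eq.TmodF}
R/f^nR\xrightarrow{\ \sim\ }T/f^nT\qquad\text{for all }n\ge1.
\end{equation}
It follows that $T$ has completion $\Rh$. Thus $T$ is regular and
$R\subset T\subset\Rh$. It also follows that $R_f\cap T=R$.

Let $P$ be a finitely generated projective $R_f$-module of rank $r$, and write
$P\oplus Q=R_f^{\oplus m}$. Choose $\tau_1,\dots,\tau_m\in K[[t]]$ that are
algebraically independent over $K(t)$. This is possible because $K((t))$ has
infinite transcendence degree over $K(t)$. Identify $R_f^{\oplus m}$ with the
linear forms in the polynomial ring $R_f[Y_1,\dots,Y_m]$, and consider
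\begin{equation}\label{eq.chain}
S\coloneqq\Sym_{R_f}P\longrightarrow R_f[Y_1,\dots,Y_m]
\xrightarrow{\ Y_i\mapsto\tau_i\ }T_f .
\end{equation}

\begin{lemma}\label{lem.flat}
Both maps in \eqref{eq.chain} are flat and injective. If $K$ has characteristic
zero, both are regular.
\end{lemma}

\begin{proof}
The first map is smooth, since $R_f[Y]=\Sym_S(S\otimes_{R_f}Q)$. For the second,
consider
\[
K[t,t^{-1}][Y_1,\dots,Y_m]\to K((t)),\qquad Y_i\mapsto\tau_i .
\]
This is a localization followed by a field extension. So it is flat, and it is
regular in characteristic zero. Both properties survive the finite type base
change $K[t]\to K[x]$, and the second map in \eqref{eq.chain} is obtained from
that base change by localizing. Finally, a flat map from a domain to a nonzero
ring is injective.
\end{proof}

\begin{definition}
View $S$ as a subring of $T_f$. Put $U\coloneqq S\cap T$ and
$\n\coloneqq U\cap\m_T$. We define $B_P\coloneqq U_\n$. The notation suppresses
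the choices made above.
\end{definition}

\begin{proposition}\label{prop.construction}
The ring $B=B_P$ has the following properties.
\begin{enumerate}
\item[(a)] We have $B/f^nB=R/f^nR$ for all $n$, and $B_f$ is a localization of
$S$. In particular, $\Frac B$ is purely transcendental of degree $d+r$ over $K$,
and $\Omega_{B_f/R}\cong P\otimes_{R_f}B_f$.
\item[(b)] $B$ is a regular local ring with completion $\Rh$, and
$B=\Frac(S)\cap\Rh$.
\item[(c)] If $K$ has characteristic zero, then $B$ is excellent.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $R\subset U$ and $U_f=S$. Since $f$ is a unit in $S$, we also have
$U\cap f^nT=f^nU$. Thus the second map in
\[
R/f^nR\to U/f^nU\to T/f^nT
\]
is injective. The composition is bijective by \eqref{eq.TmodF}, so both maps are
bijective. Localizing at $\n$ gives the first two assertions. The others follow
because $P$ is generically free and $\Omega_{S/R}=P\otimes_{R_f}S$.

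(b) The following claim is an instance of the flatness criterion of Heinzer,
Rotthaus, and Wiegand \cite{HRW}. We include a short proof.

\begin{claim}
The local homomorphism $B\to T$ is flat.
\end{claim}

\begin{proof}[Proof of the claim]
Multiplication by $f$ is injective on $B$ and on $T$, and $B/fB\to T/fT$ is
bijective. By the snake lemma, $f$ acts bijectively on $T/B$. Let $M$ be any
$B$-module. The exact sequence $0\to B\to T\to T/B\to0$ yields an injection
\[
\Tor_1^B(M,T)\hookrightarrow\Tor_1^B(M,T/B).
\]
Hence $f$ acts injectively on $\Tor_1^B(M,T)$. On the other hand, $B_f\to T_f$
is flat by (a) and Lemma~\ref{lem.flat}. So $\Tor_1^B(M,T)$ vanishes after
inverting $f$, and therefore it vanishes.
\end{proof}

Thus $B\to T$ is faithfully flat. Since $T$ is noetherian, so is $B$. By (a),
the completion of $B$ is $\Rh$, and so $B$ is regular. Faithful flatness of
$B\to\Rh$ gives $B=\Frac(B)\cap\Rh$.

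(c) The fibers of $B\to T$ over primes containing $f$ are trivial by (a). The
other fibers are fibers of $S\to T_f$, and they are geometrically regular by
Lemma~\ref{lem.flat}. So $B\to T$ is regular. The map $T\to\Rh$ is regular
because $T$ is excellent. Hence $B\to\widehat B$ is regular, and $B$ is a G-ring
\cite[Theorem 32.4]{Matsumura}. A regular local G-ring is excellent.
\end{proof}

\subsection{The criterion}

For these rings, Proposition~\ref{prop.obstruction} gives the only obstruction.

\begin{theorem}\label{thm.criterion}
The following are equivalent for $B=B_P$.
\begin{enumerate}
\item[(a)] $B$ is a filtered union of smooth $K$-subalgebras.
\item[(b)] $B$ is a filtered union of regular finitely generated $K$-subalgebras.
\item[(c)] $P\otimes_{R_f}B_f$ is free.
\item[(d)] $P$ is free.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). For the next implication, choose a finite generating
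set $G$ of $P\subset S$. After multiplying by a power of $f$, we may assume that
$G\subset U$. The differentials of $G$ generate $\Omega_{B_f/R}$. So (b) implies
(c) by Propositions~\ref{prop.obstruction} and~\ref{prop.construction}.

Assume (c). The ring $B_f$ is the filtered union of the rings $S[1/g]$ with
$g\in U\setminus\n$. Since $P$ is finitely presented, $P\otimes_{R_f}S[1/g]$ is
free for some such $g$. Write $g=h(\tau)$ with $h\in R_f[Y]$, and choose $N$
with $f^Nh\in R[Y]$. Let $\tau_i'\in K[f]\subset R$ be the truncation of
$\tau_i$ modulo $t^{N+1}$. Then $h(\tau')-g\in fT$. So $h(\tau')$ is a unit of
$T$ that lies in $R_f\cap T=R$, and hence it is a unit of $R$. Evaluation at
$\tau'$ therefore defines an $R_f$-algebra homomorphism $S[1/g]\to R_f$. Base
change along it proves (d).

Assume (d). Choose a basis $\sigma_1,\dots,\sigma_r$ of $P$ that lies in $U$.
Since $U/f^nU=R/f^nR$, we can write
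\[
\sigma_i=a_{i,n}+f^n\sigma_{i,n},\qquad a_{i,n}\in R,\quad\sigma_{i,n}\in U .
\]
The ring $U_n\coloneqq R[\sigma_{1,n},\dots,\sigma_{r,n}]$ is a polynomial ring
over $R$, and $U_n[1/f]=S$. The difference $\sigma_{i,n}-f\sigma_{i,n+1}$ lies
in $R_f\cap T=R$. Thus the $U_n$ increase with $n$, and their union $U'$
satisfies $U'=R+fU'$. Together with \eqref{eq.TmodF}, this gives
$U'\cap fT=fU'$. Since $U'_f=S$, we conclude that $U'=S\cap T=U$. So every
finite subset of $B$ lies in a subring
$K[x,\sigma_{1,n},\dots,\sigma_{r,n}][1/g]$, which is smooth over $K$.
\end{proof}

\begin{remark}
Suppose that $f$ is a regular parameter. Quillen asked whether every finitely
generated projective $R_f$-module is then free \cite{QuillenSerre}. Bhatwadekar
and Rao proved this for our $R$ when $K$ is infinite \cite{BhatwadekarRao}.
Accordingly, we look for examples with $f\in(x)^2$.
\end{remark}

\section{Applications to the Subalgebra Problem}

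It remains to find nonfree projective modules. Over $\bR$, the tangent bundle of
the two-sphere is the classical source of them \cite{SwanBundles}. We need a
version that works in every characteristic and over power series rings. As in
Mohan Kumar's construction of stably free modules \cite{MohanKumar}, we remove a
hypersurface all of whose closed points have degree divisible by a fixed prime.

\subsection{A parity obstruction}

\begin{proposition}\label{prop.parity}
Let $\Lambda=K[[x,y,z]]$. Let $f\in K[x,y,z]$ be a form of positive degree that
has no zero in $\bP^2(L)$ for any finite extension $L/K$ of odd degree. Then the
projective module
\[
\Lambda_f^{\oplus3}/\Lambda_f\cdot(x,y,z)
\]
is not free.
\end{proposition}

\begin{proof}
Put $M=\Lambda^{\oplus3}/\Lambda\cdot(x,y,z)$. This module is locally free on
the punctured spectrum and has depth two, so it is reflexive. In particular,
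$M=\bigcap_\p M_\p$, where $\p$ runs over the primes of height one.

Suppose that $M_f$ is free, and let $a\in M$ be a member of a basis of $M_f$. By
reflexivity, we may divide $a$ by powers of the prime factors of $f$ and assume
that $a\notin\p M_\p$ for every prime $\p$ of height one. Lift $a$ to
$(a_1,a_2,a_3)\in\Lambda^{\oplus3}$, and let $I$ be the ideal of $2\times2$
minors of
\[
\varphi=\begin{pmatrix}x&y&z\\ a_1&a_2&a_3\end{pmatrix}.
\]
A nonmaximal prime contains $I$ exactly when $a$ vanishes in the fiber of $M$ at
that prime. Hence $I$ is a proper ideal of height at least two, and
$V(I)\subset V(f)$.

By the Hilbert--Burch theorem \cite[\S1.4]{BrunsHerzog}, the ring
$A\coloneqq\Lambda/I$ is Cohen--Macaulay of dimension one. Its canonical module
$\omega=\Ext^2_\Lambda(A,\Lambda)$ is the cokernel of
$\varphi\colon\Lambda^{\oplus3}\to\Lambda^{\oplus2}$. Let $e_1,e_2$ be the
standard generators of this cokernel. Then $\omega/Ae_2=\Lambda/(x,y,z)=K$. At
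each minimal prime of $A$, the module $\omega$ is therefore generated by $e_2$,
and it is faithful there. Since $A$ has no embedded primes, $Ae_2\cong A$. We
obtain an exact sequence
\begin{equation}\label{eq.omega}
0\to A\to\omega\to K\to0 .
\end{equation}

We contradict \eqref{eq.omega} in the Grothendieck group $G_0(A)$ of finitely
generated $A$-modules. For a minimal prime $\q$ of $A$, let $V_\q$ be the
normalization of $A/\q$. It is a discrete valuation ring, finite over $A$,
because $A$ is complete. Denote its valuation by $v_\q$ and its residue field by
$L_\q$.

\begin{claim}\label{claim.basis}
The classes $[K]$ and $[V_\q]$ form a basis of $G_0(A)/2G_0(A)$.
\end{claim}

\begin{proof}[Proof of the claim]
Localization and d\'evissage \cite[\S5 and \S7.5]{QuillenK} give an exact sequence
\[
\bigoplus_\q\Frac(A/\q)^\times\xrightarrow{\ \partial\ }\bZ\cdot[K]\to G_0(A)
\to\bigoplus_\q\bZ\to0 .
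\]
Up to sign, $\partial$ is the order function: it sends $u\in\Frac(A/\q)^\times$
to $[L_\q:K]\,v_\q(u)$. The images of $x,y,z$ in $V_\q$ are not all zero.
Dividing them by one of least valuation and passing to the residue field, we get
a point of $\bP^2(L_\q)$. This point is a zero of $f$, because $f$ is
homogeneous and lies in $\q$. So $[L_\q:K]$ is even, and $\partial$ has image in
$2\bZ\cdot[K]$. The classes $[V_\q]$ lift the standard basis of the last term,
and the claim follows.
\end{proof}

Since $\omega$ has injective dimension one, the rule
\[
\delta[N]\coloneqq[\Hom_A(N,\omega)]-[\Ext^1_A(N,\omega)]
\]
defines an endomorphism of $G_0(A)$. We have $\delta[K]=-[K]$. The module $V_\q$
is maximal Cohen--Macaulay over $A$, so $\Ext^1_A(V_\q,\omega)=0$. Moreover,
$\Hom_A(V_\q,\omega)$ is a finite torsion free $V_\q$-module of rank one, so it
is isomorphic to $V_\q$. Thus $\delta[V_\q]=[V_\q]$. By Claim~\ref{claim.basis},
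$\delta$ is the identity modulo $2$. Now \eqref{eq.omega} gives
\[
[K]=[\omega]-[A]=\delta[A]-[A]\in2G_0(A),
\]
which contradicts Claim~\ref{claim.basis}.
\end{proof}

\begin{example}\label{ex.forms}
If $K=\bR$, the form $f=x^2+y^2+z^2$ satisfies the hypothesis.

Suppose instead that $K$ has an extension $K(\alpha)$ of degree four. Then the
norm form
\[
f=N_{K(\alpha)/K}(x+\alpha y+\alpha^2z)
\]
satisfies the hypothesis. Indeed, if $[L:K]$ is odd, then $L\otimes_KK(\alpha)$
is a field in which $1,\alpha,\alpha^2$ are linearly independent over $L$. This
case covers $\bQ$ and all finite fields. It also covers $K=k(s)$ for an
arbitrary field $k$, with $\alpha^4=s$.
\end{example}

\subsection{The counterexamples}

\begin{theorem}\label{thm.main}
Let $k$ be a field and $d\ge3$. Put $K=k$ if $k$ is $\bQ$, $\bR$, or finite, and
put $K=k(s)$ otherwise. There is a regular local ring $B$ with completion
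$K[[x_1,\dots,x_d]]$, geometrically regular over $k$, such that:
\begin{enumerate}
\item[(a)] $\Frac B$ is purely transcendental of degree $d+2$ over $K$;
\item[(b)] neither $B$ nor its henselization $B^{\mathrm h}$ is a filtered union
of regular finitely generated $k$-subalgebras;
\item[(c)] $B$ is excellent if $k$ has characteristic zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in K[x_1,x_2,x_3]$ be a form as in Example~\ref{ex.forms}, and work in
Setup~\ref{set.basic}. The vector $(x_1,x_2,x_3)$ is unimodular over $R_f$. So
\[
P\coloneqq R_f^{\oplus3}/R_f\cdot(x_1,x_2,x_3)
\]
is projective of rank two. Put $B=B_P$. Proposition~\ref{prop.construction}
shows that $B$ is regular with the stated completion, and it gives (a) and (c).
If $k'/k$ is finite and purely inseparable, then $K'=K\otimes_kk'$ is a field,
and $B\otimes_kk'$ is a local ring with completion $K'[[x]]$. So $B$ is
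geometrically regular over $k$.

Let $B'$ be $B$ or $B^{\mathrm h}$. Then $R\subset B'\subset\Rh$, and $B'$ is
dominated by $\Rh$. Since $B\to B^{\mathrm h}$ is ind-\'etale, we have in both
cases
\[
\trdeg_RB'=2\qquad\text{and}\qquad\Omega_{B'_f/R}\cong P\otimes_{R_f}B'_f .
\]
This module is generated by the differentials of finitely many elements of $B$.
If (b) failed for $B'$, it would be free by Proposition~\ref{prop.obstruction}.
Base change along
\[
B'_f\to K[[x_1,\dots,x_d]]_f\to K[[x_1,x_2,x_3]]_f,
\]
where the second map sends $x_4,\dots,x_d$ to zero, would then contradict
Proposition~\ref{prop.parity}.
\end{proof}

For $d=3$, we can name the subalgebra that fails to lie in a smooth one.

\begin{corollary}\label{cor.node}
Let $K$ and $f\in K[x,y,z]$ be as in Example~\ref{ex.forms}. Let
$\tau_1,\tau_2,\tau_3\in K[[f]]$ be algebraically independent over $K(f)$, and put
\[
\sigma_1=y\tau_3-z\tau_2,\qquad\sigma_2=z\tau_1-x\tau_3,\qquad
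\sigma_3=x\tau_2-y\tau_1 .
\]
Then $X=\Spec K[x,y,z,\sigma_1,\sigma_2,\sigma_3]$ is the quadric cone
$xs_1+ys_2+zs_3=0$ in $\mathbb{A}^6_K$. The ring $B=K(X)\cap K[[x,y,z]]$ is a
three-dimensional regular local ring with fraction field $K(X)$ that dominates
the vertex of $X$. If $X'\to X$ is a birational morphism of $K$-varieties, then
$B$ dominates no regular point of $X'$.
\end{corollary}

\begin{proof}
The Koszul complex on $x,y,z$ is split exact over $R_f$. Hence the $\sigma_i$
span a direct summand of $\bigoplus_iR_f\tau_i$, and this summand is isomorphic
to $P=R_f^{\oplus3}/R_f\cdot(x,y,z)$. For these choices, $B=B_P$ by
Proposition~\ref{prop.construction}. The variety $X$ has dimension five and lies
in the irreducible quadric $xs_1+ys_2+zs_3=0$, so it is equal to that quadric.
The ring $B$ dominates the vertex because the $\sigma_i$ have no constant term.

Suppose that $B$ dominates the local ring $D$ of a regular point of $X'$. Then
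$D$ satisfies condition (a) of Proposition~\ref{prop.obstruction} with
$G=\{\sigma_1,\sigma_2,\sigma_3\}$. So $P\otimes_{R_f}B_f$ is free, contrary to
Proposition~\ref{prop.parity}.
\end{proof}

\begin{remark}
Popescu's theorem is easy to verify for this $X$. Since $x,y,z$ is a regular
sequence in $B$ and $x\sigma_1+y\sigma_2+z\sigma_3=0$, there are
$b_1,b_2,b_3\in B$ such that
\[
\sigma_1=yb_3-zb_2,\qquad\sigma_2=zb_1-xb_3,\qquad\sigma_3=xb_2-yb_1 .
\]
So $\Spec B\to X$ factors through $\mathbb{A}^6_K$. As $\trdeg_KB=5$, the map
$\Spec B\to\mathbb{A}^6_K$ is not dominant. By Corollary~\ref{cor.node}, the
sixth dimension cannot be dispensed with.
\end{remark}

\begin{remark}
Let $K$ have characteristic $p>0$ and $[K:K^p]<\infty$. Then $B_P$ is not
excellent when $P\neq0$. Otherwise its Frobenius would be finite \cite{Kunz},
and $L=\Frac B_P$ would satisfy $[L:L^p]=p^d[K:K^p]$. But
$[L:L^p]=p^{d+r}[K:K^p]$ by Proposition~\ref{prop.construction}.
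\end{remark}

The parity argument needs a residue field that is not algebraically closed. The
failure itself does not.

\begin{proposition}\label{prop.complex}
There is an excellent regular local $\bC$-algebra of dimension six, with residue
field $\bC$ and a rational fraction field of transcendence degree eight, that is
not a filtered union of smooth $\bC$-subalgebras.
\end{proposition}

\begin{proof}
Let $R$ be the local ring at the origin of $\bC[x_1,x_2,x_3,y_1,y_2,y_3]$. Put
$f=\sum_ix_iy_i$ and $P=R_f^{\oplus3}/R_f\cdot(x_1,x_2,x_3)$. By
Proposition~\ref{prop.construction} and Theorem~\ref{thm.criterion}, it is
enough to show that $P$ is not free. This is a classical topological argument.

If $P$ were free, then $(x_1,x_2,x_3)$ would be the first row of a matrix in
$\GL_3(R_f)$. For small $\varepsilon>0$, this matrix and its inverse are defined
on the five-sphere $\{y=\bar x,\ |x|=\varepsilon\}$, where $f=\varepsilon^2$.
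Orthonormalizing the rows and rescaling the last one would give a section of the
fibration $\SU(3)\to S^5$, whose fiber is $\SU(2)$. Then $\pi_4(\SU(2))=\bZ/2$
would inject into $\pi_4(\SU(3))=0$, which is absurd.
\end{proof}

\subsection{Further questions}

Reflexive modules over a two-dimensional regular local ring are free. So for
$d\le2$, every finitely generated projective $R_f$-module is free, and
Theorem~\ref{thm.criterion} shows that three is the least dimension in which our
construction gives a counterexample. This does not decide the problem for other
rings of dimension two.

\begin{question}\label{que.dimtwo}
Is every two-dimensional regular local ring containing $\bQ$ a filtered union of
smooth $\bQ$-subalgebras?
\end{question}

Theorem~\ref{thm.criterion} also suggests that the problem may be a linear one
in general.

\begin{question}
Let $K$ have characteristic zero, and let $R\subset B\subset\Rh$ be a regular
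local ring with completion $\Rh$ and of finite transcendence degree over $K$.
Suppose that $\Omega_{B/R}$ is a filtered union of free submodules. Is $B$ a
filtered union of smooth $K$-subalgebras?
\end{question}

\end{document}
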